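\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\x}{{\bf x}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal functions for the Gaussian]{Extremal functions for the Gaussian\\ with respect to arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Beurling--Selberg extremal problem for the Gaussian $e^{-\pi\lambda x^2}$ with respect to every nonnegative Borel measure on $\R$ that admits a majorant and a minorant with finite error. Either both optimal errors are zero, or the measure determines a de Branges space. In the second case the extremal functions are unique, and they are explicit interpolants at the nodes of two canonical quadrature formulas of the space. Earlier solutions needed an even weight and several further hypotheses. We then treat radial measures on $\R^N$, with uniqueness also among non-radial functions, and we enlarge the class of functions reached by Gaussian subordination. Without symmetry, the description by quadrature formulas can already fail for a sum of two Gaussians.
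\end{abstract}

\maketitle

\section{Introduction}

Carneiro and Littmann \cite{CL2} found the optimal majorants and minorants of exponential type for the Gaussian with respect to a class of even weights. They interpolate in the variable $x^2$, which is possible only when the nodes are symmetric about the center of the Gaussian. In this paper we solve the problem for arbitrary measures on the line and prove that the solution is unique. We then strengthen the results of \cite{CL2} on Euclidean spaces and on Gaussian subordination.

\subsection{The extremal problem}
For $\delta\ge 0$ let $\CC_\delta$ be the class of entire functions $F$ of exponential type at most $\delta$ such that
\begin{equation}\label{cart}
\int_{\R}\frac{\log^+|F(x)|}{1+x^2}\dd x<\infty .
\end{equation}
Let $\mu$ be a nonnegative Borel measure on $\R$, not necessarily locally finite. A \emph{minorant} of $f:\R\to\R\cup\{\infty\}$ is a real entire function $L\in\CC_\delta$ with $L\le f$ on $\R$. A \emph{majorant} $M$ is defined in the same way, with $M\ge f$. We wish to find
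\[
U^-(f)=\inf_L\int_\R (f-L)\dd\mu \qquad\text{and}\qquad U^+(f)=\inf_M\int_\R (M-f)\dd\mu .
\]
A function that attains one of these infima is called \emph{extremal}. Our main case is $G(x)=G_\lambda(x)=e^{-\pi\lambda x^2}$ with $\lambda>0$.

Suppose that $\mu$ has a density $\rho$ such that $1/\rho$ satisfies \eqref{cart}. By Jensen's inequality, \eqref{cart} then holds for every approximant of $G$ with finite error. So \eqref{cart} is no restriction for the weights considered in \cite{CL2}.

For Lebesgue measure the problem goes back to Beurling and Selberg (see \cite{V}), and the Gaussian was treated by Carneiro, Littmann and Vaaler \cite{CLV}. Holt and Vaaler \cite{HV} brought in de Branges spaces to handle the signum function with a weight. Their approach was carried over to truncated and odd functions in \cite{CG}. For even weights it was also carried over to characteristic functions of intervals in \cite{CCLM}, to $e^{-\lambda|x|}$ in \cite{CL1}, and to the Gaussian in \cite{CL2}.

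\subsection{De Branges spaces}
Let $\U$ be the open upper half-plane and write $F^*(z)=\overline{F(\bar z)}$. An entire function $E$ is a \emph{Hermite--Biehler} function if $|E^*|<|E|$ in $\U$. The de Branges space $\HH(E)$ consists of the entire functions $W$ for which $W/E$ and $W^*/E$ lie in the Hardy space $H^2(\U)$, with squared norm $\int_\R|W/E|^2\dd x$. If $E=A-iB$ with $A$ and $B$ real entire, its reproducing kernel is
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}
=\frac{E(z)E^*(\bar w)-E^*(z)E(\bar w)}{2\pi i(\bar w-z)} .
\end{equation}
The functions
\[
S_\alpha=A\cos\alpha+B\sin\alpha=\tfrac12\big(e^{i\alpha}E+e^{-i\alpha}E^*\big)
\]
have only real zeros. Since $S_{\alpha+\pi}=-S_\alpha$, we take $\alpha\in\R/\pi\Z$. When $E$ has no real zeros, the zeros of $S_\alpha$ are simple, each real number is a zero of exactly one $S_\alpha$, and we define the \emph{canonical quadratures}
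\[
\Phi_f(\alpha)=\sum_{S_\alpha(\xi)=0}\frac{f(\xi)}{K(\xi,\xi)} .
\]

To the pair $(\mu,\delta)$ we attach
\[
\HH=\Big\{W\in\CC_{\delta/2};\ \|W\|^2:=\int_\R|W|^2\dd\mu<\infty\Big\},\qquad
\kappa=\sup\big\{|W(i)|;\ W\in\HH,\ \|W\|\le1\big\}.
\]
For example, $\kappa>0$ if $\delta>0$ and $\mu$ has polynomial growth. We call $(\mu,\delta)$ \emph{regular} if $0<\kappa<\infty$. In that case $\HH=\HH(E)$ isometrically for some Hermite--Biehler function $E\in\CC_{\delta/2}$ (Lemma \ref{dB}), and $A$, $B$, $S_\alpha$, $K$ refer to this $E$. Conversely, let $E$ be any Hermite--Biehler function of bounded type in $\U$, with exponential type $\tau(E)$. Then the pair $(|E(x)|^{-2}{\rm d}x,\,2\tau(E))$ is regular and $\HH=\HH(E)$; see \cite[Lemma 12]{HV}.

\subsection{Approximating the Gaussian on the line}
Let $T\in\CC_\delta$ be a real entire function with only real zeros. Let $\Gamma_h$ be the positively oriented boundary of the strip $|\im w|<h$. Put
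\begin{equation}\label{defs}
\Psi(T)=\frac1{2\pi i}\int_{\Gamma_h}\frac{G(w)}{T(w)}\dd w,\qquad
R_T(z)=\frac1{2\pi i}\int_{\Gamma_h}\frac{G(w)}{T(w)}\,\frac{{\rm d}w}{w-z},\qquad
I_T=G-TR_T,
\end{equation}
where $h>|\im z|$ is arbitrary. This is Hermite's interpolation formula, with nodes at the zeros of $T$.

\begin{theorem}\label{Thm1}
Let $\lambda>0$, let $\delta\ge0$, and let $\mu$ be a nonnegative Borel measure on $\R$.
\begin{enumerate}
\item[(i)] If $\kappa=0$, then $U^-(G)+U^+(G)=\infty$. If $\kappa=\infty$, then $U^-(G)=U^+(G)=0$.
\smallskip
\item[(ii)] If $0<\kappa<\infty$, the function $\alpha\mapsto\Psi(S_\alpha^2)$ has exactly two zeros in $\R/\pi\Z$. They can be labelled $\alpha_-$ and $\alpha_+$ so that
\[
L_\lambda=I_{S_{\alpha_-}^2}\qquad\text{and}\qquad M_\lambda=I_{S_{\alpha_+}^2}
\]
are the unique extremal minorant and the unique extremal majorant of $G$. Their errors are finite. On $\R$ they agree with $G$ exactly at the zeros of $S_{\alpha_-}$ and of $S_{\alpha_+}$, respectively.
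\smallskip
\item[(iii)] If $0<\kappa<\infty$ and $G\in L^1(\mu)$, then $E$ has no real zeros and
\[
\int_\R L_\lambda\dd\mu=\Phi_G(\alpha_-)=\min_\alpha\Phi_G(\alpha),\qquad
\int_\R M_\lambda\dd\mu=\Phi_G(\alpha_+)=\max_\alpha\Phi_G(\alpha).
\]
\end{enumerate}
\end{theorem}

The closest earlier result is \cite[Theorem 1]{CL2}. It concerns ${\rm d}\mu=|E|^{-2}{\rm d}x$ and $\delta=2\tau(E)$, with $E$ of bounded type. It assumes that $E$ has no real zeros, that $E^*(z)=E(-z)$, that $A,B\notin\HH(E)$ and that $G\in L^1(\mu)$. In that situation $\alpha_-=0$ and $\alpha_+=\pi/2$. Part (ii) needs none of these assumptions. It applies, for instance, to $e^{-\pi\lambda(x-a)^2}$ with the weight $|x|^{2\nu+1}$, for any $a\in\R$.

Uniqueness is new even in the setting of \cite[Theorem 1]{CL2}. It was known through the interpolation formulas of Gon\c{c}alves \cite{Gon} and of Gon\c{c}alves and Littmann \cite{GL}. These require $E'/E$ to be bounded in $\U$ and the derivative of the phase of $E$ to be bounded away from zero at the nodes.

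The idea behind the proof is visible for polynomials. If $p$ has degree $d$, the derivative of $1-p/G$ has at most $d+1$ zeros, so $p$ meets $G$ at most $d+2$ times on $\R$. Hence an interpolating polynomial whose degree is one less than expected has no further contact with $G$. The equation $\Psi(T)=0$ plays the role of this drop in degree, and it can always be arranged by rotating $E$.

\subsection{Approximating the Gaussian in Euclidean spaces}
Let $\mu$ be even and locally finite, and define a measure $\mu_N$ on $\R^N$ by
\begin{equation}\label{polar}
\int_{\R^N}f\dd\mu_N=\int_{\mathbb S^{N-1}}\int_\R f(x\omega)\dd\mu(x)\dd\omega,
\end{equation}
where ${\rm d}\omega$ is normalized surface measure. Every locally finite radial measure has this form. The approximants are now entire functions $\mathcal F$ on $\C^N$, real on $\R^N$, of exponential type at most $\delta$ with respect to the unit ball, as in \cite{CL2,HV}. We also ask that $z\mapsto\mathcal F(z\omega)$ satisfy \eqref{cart} for almost every $\omega$. For the power weights $|\x|^{2\nu+2-N}$ this again follows from finiteness of the error.

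\begin{theorem}\label{Thm2}
Let $\delta>0$, let $\mu$ be even and locally finite, and let $(\mu,\delta)$ be regular. Then $E$ has no real zeros and can be chosen with $A$ even and $B$ odd. For all $N\ge1$ and $\lambda>0$, the functions $I_{A^2}(|\x|)$ and $I_{B^2}(|\x|)$ are the extremal minorant and majorant of $e^{-\pi\lambda|\x|^2}$ with respect to $\mu_N$. Their errors are $U^-(G_\lambda)$ and $U^+(G_\lambda)$. There are no other extremal functions, radial or not.
\end{theorem}

For power weights the existence statement is \cite[Theorem 2]{CL2}. Uniqueness among radial functions was proved for these weights in \cite{Gon}.

\subsection{Gaussian subordination}
Following \cite{CL2,CLV,GV}, we now integrate over the parameter $\lambda$. Let $\sigma$ be a nonnegative Borel measure on $(0,\infty)$ with $\int_{[a,\infty)}e^{-a\lambda}\dd\sigma(\lambda)<\infty$ for every $a>0$. We say that $g:\R\to\R\cup\{\infty\}$ is \emph{subordinated to} $\sigma$ if
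\begin{equation}\label{defg}
g(x)=P(x)+\int_{(0,1)}\big\{G_\lambda(x)-P_\lambda(x)\big\}\dd\sigma(\lambda)+\int_{[1,\infty)}G_\lambda(x)\dd\sigma(\lambda).
\end{equation}
Here $P,P_\lambda\in\CC_\delta$ are real and even, and $P_\lambda$ depends measurably on $\lambda$. We require that $\int_{(0,1)}|G_\lambda-P_\lambda|\dd\sigma$ be finite on $\R$ and satisfy \eqref{cart}.

\begin{theorem}\label{Thm3}
In the setting of Theorem \ref{Thm2}, let $g$ be subordinated to $\sigma$, and assume that
\begin{equation}\label{small}
\int_{(0,1)}\big\{U^-(G_\lambda)+U^+(G_\lambda)\big\}\dd\sigma(\lambda)<\infty .
\end{equation}
For the minorant problem assume also that $\int_{[1,\infty)}U^-(G_\lambda)\dd\sigma<\infty$. For the majorant problem assume instead that $\sigma([1,\infty))<\infty$.
\begin{enumerate}
\item[(i)] The optimal errors for $g(|\x|)$ with respect to $\mu_N$ are $\int_0^\infty U^\mp(G_\lambda)\dd\sigma(\lambda)$. They are finite and are attained by radial functions.
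\smallskip
\item[(ii)] The extremal minorant is unique. The extremal majorant is unique if $B(x)^2/x\notin L^1(\mu)$, as is the case for the power weights.
\end{enumerate}
\end{theorem}

In \cite[Theorem 3]{CL2} one has ${\rm d}\mu=|x|^{2\nu+1}{\rm d}x$ up to a constant, and $\int_{(0,1)}\lambda^k\dd\sigma<\infty$ for some $k$. We show in Section \ref{App} that Theorem \ref{Thm3} contains this result. We also show that, for these weights, \eqref{small} is equivalent to the much weaker condition
\begin{equation}\label{sharp}
\int_{(0,1)}\lambda^{-2\nu-3/2}\,e^{-\delta^2/(4\pi\lambda)}\dd\sigma(\lambda)<\infty ,
\end{equation}
which is necessary for either integral in (i) to converge.

It is natural to ask whether Theorem \ref{Thm1} (iii) holds for all mixtures of Gaussians without any symmetry. It does not, and for majorants we can say exactly what is needed.

\begin{theorem}\label{Thm4}
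Let $(\mu,\delta)$ be regular, with $G_\lambda\in L^1(\mu)$ for all $\lambda>0$. The identity
\begin{equation}\label{mix}
\inf\Big\{\int_\R M\dd\mu;\ M\text{ is a majorant of }g\Big\}=\sup_\alpha\Phi_g(\alpha)
\end{equation}
holds for all $g=G_\lambda+cG_{\lambda'}$ with $c,\lambda,\lambda'>0$ if and only if $z\mapsto K(0,z)$ is even.
\end{theorem}

For example, let ${\rm d}\mu={\rm d}x/((x-1)^2+1)$ and $\delta=2$. Then $E(z)=(z-1+i)e^{-iz}$ and $\pi K(0,z)=\cos z+(2-z)z^{-1}\sin z$, so \eqref{mix} fails for some such $g$.

We do not know whether, for a general even measure, one of the two terms in \eqref{small} suffices for the corresponding problem. Non-radial measures in dimension $N\ge2$ are not treated here.

\section{Interpolation at arbitrary real nodes}

\subsection{Preliminaries}
We write $z=x+iy$. The notation $f\ll g$ means that $|f|\le Cg$ for some constant $C$. For $z\in\U$ let ${\rm d}\omega_z(t)=\pi^{-1}y\,|t-z|^{-2}{\rm d}t$. We use four classical facts, for which we refer to \cite[Chapter 1]{B} and \cite{Le}.

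\smallskip
\begin{enumerate}
\item[(F1)] (Krein) An entire function $F$ is in $\CC_\delta$ if and only if $F$ and $F^*$ have bounded type in $\U$ and mean type at most $\delta$. The mean type of $F$ is $\limsup_{y\to\infty}y^{-1}\log|F(iy)|$. For $F\in\CC_\delta$ we have $\log|F(z)|\le\delta y+\int\log|F|\dd\omega_z$ in $\U$.
\smallskip
\item[(F2)] (Akhiezer) If $F\in\CC_\delta$ is nonnegative on $\R$, then $F=WW^*$ with $W\in\CC_{\delta/2}$. If $F\not\equiv0$, we may take $W$ without zeros in $\U$ and with $|W^*|\le|W|$ there.
\smallskip
\item[(F3)] If $f\not\equiv0$ is analytic in $\U$ and $\im f\ge0$, then $f$ has bounded type and $|f(z)|^{\pm1}\le C|f(i)|^{\pm1}(1+|z|^2)/y$, with $C$ absolute. By Hadamard's factorization, $\im(-T'/T)\ge0$ in $\U$ whenever $T\in\CC_\delta$ is real and has only real zeros.
\smallskip
\item[(F4)] If $F\in\CC_\delta$ has no zeros in $\U$, then $\log|F(x+iy)|=o(x^2)$ as $|x|\to\infty$, uniformly for $y$ in compact subsets of $(0,\infty)$.
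\end{enumerate}

\smallskip
To see (F4), write $\log|F(z)|=cy+\int y|t-z|^{-2}\dd\rho(t)$ with $\int(1+t^2)^{-1}\dd|\rho|<\infty$. Since $(1+t^2)|t-z|^{-2}\ll1+x^2$, dominated convergence applies.

\subsection{Interpolating the Gaussian}
In the rest of this section $T\in\CC_\delta$ is real entire with only real zeros. By (F4), $G/T$ has Gaussian decay in every closed horizontal strip disjoint from $\R$. So the integrals in \eqref{defs} converge and do not depend on $h$. The number $\Psi(T)$ is real, and $R_T$ and $I_T$ are real entire functions.

\begin{lemma}\label{interp}
We have $I_T\in\CC_\delta$. Moreover,
\begin{align}
\frac{I_T(z)}{T(z)}&=\frac1{2\pi i}\int_{\Gamma_{1/2}}\frac{G(w)}{T(w)}\,\frac{{\rm d}w}{z-w}=\frac{\Psi(T)}{z}+O(|z|^{-2})&&(|y|\ge1),\label{outside}\\
R_T(x)&=-\frac{\Psi(T)}{x}+O(x^{-2})&&(x\to\pm\infty).\label{inside}
\end{align}
\end{lemma}

\begin{proof}
For $|y|\ge1$, move the contour in the definition of $R_T(z)$ to $\Gamma_{1/2}$. This picks up the residue $G(z)/T(z)$ and gives the first identity in \eqref{outside}. Both expansions follow from
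\[
\frac1{z-w}=\frac1z+\frac w{z^2}+\frac{w^2}{z^2(z-w)} .
\]
For $|y|\le1$ the functions $G$ and $R_T$ are bounded (take $h=2$). Hence $I_T\ll1+|T|$ on $\C$, and $I_T\in\CC_\delta$.
\end{proof}

\subsection{The sign of the remainder}
The next proposition is the main new tool. The product in its proof is the usual one for interlacing sequences \cite[Chapter VII]{Le}.

\begin{proposition}\label{sign}
If $\Psi(T)=0$, then $R_T$ has no real zeros.
\end{proposition}

\begin{proof}
Suppose that $R_T(x_0)=0$ with $x_0\in\R$. Put
\[
u=1-\frac{I_T}{G}=\frac{TR_T}{G},\qquad Y=-Gu'=I_T'+2\pi\lambda zI_T .
\]
The function $Y$ has exponential type. Let $Z$ be the set of zeros of $T$ other than $x_0$. For $t\in Z$, let $t'$ be the point of $Z\cup\{x_0\}$ next to $t$ in the direction of $x_0$. Since $u(t)=u(t')=0$, Rolle's theorem gives a zero $\eta_t$ of $Y$ strictly between $t'$ and $t$. These intervals are disjoint, so $\sum_t|(\eta_t-x_0)^{-1}-(t-x_0)^{-1}|<\infty$. Therefore
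\[
\Pi(z)=\prod_{t\in Z}\Big(1-\frac{z-x_0}{\eta_t-x_0}\Big)\Big(1-\frac{z-x_0}{t-x_0}\Big)^{-1}
\]
converges to a meromorphic function with simple zeros at the $\eta_t$ and simple poles on $Z$. Both sequences have counting function $O(r)$, so $\Pi$ is a quotient of entire functions of finite order.

We need two lower bounds for $\Pi$. Since $|\eta_t-x_0|<|t-x_0|$, we have
\begin{equation}\label{Pi}
|\Pi(x_0+iy)|\ge1 .
\end{equation}
Next, divide the partial product over $|t-x_0|\le n$ by $z-x_0$. The resulting rational function vanishes at infinity, and its zeros and poles interlace. So all its residues have the sign of the residue at $x_0$, which is $1$. Letting $n\to\infty$, we find that $(z-x_0)/\Pi(z)$ has nonnegative imaginary part in $\U$. By (F3), $1/\Pi$ has at most polynomial growth in $|y|\ge2$.

Now consider
\[
Q=\frac{Y}{T\,\Pi}.
\]
If $t\in Z$ is a zero of $T$ of order $m$, then $T\Pi$ vanishes at $t$ to order $m-1$, and $Y$ to order at least $m-1$. If $T$ vanishes at $x_0$ to order $m\ge0$, then $u$ vanishes there to order at least $m+1$, and $Y$ to order at least $m$. Also $Y(\eta_t)=0$. Hence $Q$ is entire, and it has finite order.

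With $q=I_T/T$ we have
\[
\frac YT=q'+\frac{T'}{T}\,q+2\pi\lambda zq .
\]
Because $\Psi(T)=0$, formula \eqref{outside} and Cauchy's estimate give $q,q'\ll|z|^{-2}$ for $|y|\ge2$. By (F3), $T'/T\ll|z|^2/|y|$ in this region. Thus $Y/T$ is bounded for $|y|\ge2$, and it is $O(1/|y|)$ on the line $x=x_0$.

It follows that $Q$ has polynomial growth in $|y|\ge2$. By the Phragm\'en--Lindel\"of principle the same is true in the strip $|y|\le2$, so $Q$ is a polynomial. By \eqref{Pi}, $Q(x_0+iy)\to0$ as $y\to\infty$. Hence $Q\equiv0$, so $u$ is constant and $I_T$ is a multiple of $G$. As $I_T$ has exponential type, $I_T\equiv0$. Then $TR_T=G$, which contradicts $R_T(x_0)=0$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}

\subsection{Preliminaries}
The first lemma is a form of a classical alternative in weighted approximation (see \cite{LM,P}). We include a proof because our measure is unrestricted.

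\begin{lemma}\label{dB}
If $(\mu,\delta)$ is regular, then $\HH=\HH(E)$ isometrically for a Hermite--Biehler function $E\in\CC_{\delta/2}$, and
\begin{equation}\label{Eint}
\int_\R\frac{|E(x)|^2}{1+x^2}\dd\mu(x)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The space $\HH$ is invariant under $W\mapsto W^*$, and under division by $z-w$ at a nonreal zero $w$. If $W\not\equiv0$ had norm zero, some $W/(z-i)^k$ would have norm zero without vanishing at $i$. This is impossible since $\kappa<\infty$. So $\HH$ embeds in $L^2(\mu)$, and there is $\phi\in L^2(\mu)$ of norm $\kappa$ with $W(i)=\int W\phi\dd\mu$ for all $W\in\HH$.

Fix $W_0\in\HH$ with $W_0(i)=1$. For $W\in\HH$ and $z\in\U$, the function
\[
t\mapsto\frac{t-i}{t-z}\big\{W(t)W_0(z)-W(z)W_0(t)\big\}
\]
belongs to $\HH$ and vanishes at $i$. Hence
\begin{equation}\label{cauchy}
W(z)C_{W_0}(z)=W_0(z)C_W(z),\qquad\text{where}\quad C_W(z)=\int_\R\frac{t-i}{t-z}\,W(t)\phi(t)\dd\mu(t).
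\end{equation}
The function $C_W$ has bounded type in $\U$, and $|C_W(z)|\le2\kappa\|W\||z+i|/y$. Also $C_{W_0}(i)=1$. So there is a bounded analytic function $f\not\equiv0$ in $\U$ such that
\[
\log|W(z)|\le-\log|f(z)|-\log y\qquad(z\in\U,\ \|W\|\le1),
\]
and the same bound holds for $W^*$. The integral $\int|\log|f(x+iy)||\,(1+x^2)^{-1}\dd x$ is bounded for bounded $y>0$. By the area mean value inequality for $\log|W|$, the unit ball of $\HH$ is locally uniformly bounded on $\C$. Applying (F1) to $W(\cdot+i)$, we also get
\begin{equation}\label{type}
\log|W(i+iy)|\le\tfrac12\delta y-\int_\R\log|f(t+i)|\dd\omega_{iy}(t)=\tfrac12\delta y+o(y)\qquad(\|W\|\le1).
\end{equation}

A Cauchy sequence in the unit ball therefore converges, locally uniformly and in $L^2(\mu)$, to an entire function $W$. Both \eqref{cauchy} and \eqref{type} pass to $W$ and $W^*$, so $W\in\CC_{\delta/2}$ by (F1). Thus $\HH$ is a nonzero Hilbert space of entire functions with continuous point evaluations. Its norm is preserved by $W\mapsto W^*$, and by multiplication by $(z-\bar w)/(z-w)$ at a nonreal zero $w$. By \cite[Theorem 23]{B}, every such space is isometrically equal to some $\HH(E)$.

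By \eqref{kernel}, $(z+i)K(i,z)=c_1E(z)+c_2E^*(z)$ with $|c_2|<|c_1|$. Since $K(i,\cdot)\in\HH$, this gives $E\in\CC_{\delta/2}$ and \eqref{Eint}.
\end{proof}

In the next two lemmas $(\mu,\delta)$ is regular. We use \cite[Theorem 22]{B} in the following form. If $E$ has no real zeros, the functions $K(\xi,\cdot)$ with $S_\alpha(\xi)=0$ are orthogonal, and their orthogonal complement is $\HH(E)\cap\C S_\alpha$. By \eqref{kernel}, each of them is a nonzero multiple of $S_\alpha(z)/(z-\xi)$.

In general we can write $E=\Lambda E_0$, where $\Lambda$ is real entire and $E_0$ is a Hermite--Biehler function without real zeros. Then $W\mapsto W/\Lambda$ is an isometry of $\HH(E)$ onto $\HH(E_0)$. In particular, $\HH=\C S_\alpha$ if $S_\alpha/\Lambda$ has no zeros.

\begin{lemma}\label{opt}
Let $X$ be a minorant or a majorant of $G$ such that $G(x)-X(x)\ll S_\alpha(x)^2/(1+x^2)$ on $\R$ for some $\alpha$. Then $X$ has finite error, and it is the unique extremal minorant or majorant, respectively.
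\end{lemma}

\begin{proof}
Write $S=S_\alpha$. Since $|S|\le|E|$ on $\R$, the error is finite by \eqref{Eint}. Let $X_1$ be a competitor with finite error. Put $F=X-X_1$ in the minorant case and $F=X_1-X$ in the majorant case. Then $F\in\CC_\delta\cap L^1(\mu)$ and, for some $c>0$,
\begin{equation}\label{lower}
F(x)\ge-c\,\frac{S(x)^2}{1+x^2}.
\end{equation}
We must show that $\int F\dd\mu\ge0$, with equality only if $F\equiv0$.

Suppose first that $S/\Lambda$ has a zero $\xi$, and let $V(z)=S(z)/(z-\xi)$. Then $V/\Lambda$ is a multiple of the reproducing kernel of $\HH(E_0)$ at $\xi$. Hence $V\in\HH$ and
\[
\langle W,V\rangle=\|V\|^2\,(W/V)(\xi)\qquad(W\in\HH).
\]
By \eqref{lower} and (F2), for $C$ large we have $F+CV^2=WW^*$ with $W\in\HH$. Divide by $V^2$ and let $x\to\xi$. Then \eqref{lower} gives $|(W/V)(\xi)|^2\ge C$. By the Cauchy--Schwarz inequality,
\[
\int_\R F\dd\mu=\|W\|^2-C\|V\|^2\ge\big(|(W/V)(\xi)|^2-C\big)\|V\|^2\ge0 .
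\]
If the integral vanishes, then $W$ is a multiple of $V$. So $F$ is a multiple of $V^2$ with integral zero, and $F\equiv0$.

If $S/\Lambda$ has no zeros, then $\HH=\C S$. Applying (F2) to $F+cS^2$ shows that $F=c'S^2$ for a constant $c'$. Letting $x\to\infty$ in \eqref{lower} gives $c'\ge0$, and the claim follows.
\end{proof}

Let $\DD$ be the real span of the functions $WW^*$ with $W\in\HH$. By (F2), a real function in $\CC_\delta\cap L^1(\mu)$ belongs to $\DD$ as soon as it is bounded above or below on $\R$ by an element of $\DD$.

\begin{lemma}\label{quad}
Assume that $E$ has no real zeros. For $F\in\DD$ the limit $\ell_\alpha(F)=\lim_{y\to\infty}F(iy)/S_\alpha(iy)^2$ exists, and it is nonnegative if $F\ge0$ on $\R$. There is $p_\alpha>0$ such that
\begin{equation}\label{quadf}
\int_\R F\dd\mu=\Phi_F(\alpha)+p_\alpha\,\ell_\alpha(F)\qquad(F\in\DD).
\end{equation}
If $S_\alpha\notin\HH$, then $\ell_\alpha$ vanishes on $\DD$.
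\end{lemma}

\begin{proof}
It suffices to take $F=WW^*$. With $S=S_\alpha$, the orthogonal expansion of $W$ reads
\[
\frac{W(z)}{S(z)}=c+\sum_{S(\xi)=0}\frac{W(\xi)}{S'(\xi)(z-\xi)},
\]
where $c=0$ if $S\notin\HH$. The series converges absolutely at $z=\pm i$, by the inequalities of Cauchy--Schwarz and Bessel. By dominated convergence, $W(iy)/S(iy)\to c$ as $y\to\pm\infty$. So $\ell_\alpha(F)=|c|^2$, and \eqref{quadf} is Parseval's identity. Here $p_\alpha=\|S\|^2$ if $S\in\HH$, and we put $p_\alpha=1$ otherwise.
\end{proof}

\subsection{Proof of part (ii)}
Let $\Theta=E^*/E$. In $\U$ we have $2S_\alpha=e^{i\alpha}E\,(1+e^{-2i\alpha}\Theta)$, and the last factor has positive real part. By (F3),
\begin{equation}\label{unif}
\frac1{S_\alpha(w)}\ll\frac{1+|w|^2}{|E(w)|}\qquad(\im w=1),
\end{equation}
uniformly in $\alpha$. By (F4) and conjugation, the integrand of $\Psi(S_\alpha^2)$ on $\Gamma_1$ has an integrable majorant independent of $\alpha$. Hence $\alpha\mapsto\Psi(S_\alpha^2)$ is continuous. For $w\in\U$, the function $S_\alpha(w)^{-2}$ is a power series in $e^{-2i\alpha}$ without constant term. So its mean over $\alpha$ is zero, and the same holds at $\bar w$. By Fubini's theorem,
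\[
\int_0^\pi\Psi(S_\alpha^2)\dd\alpha=0 .
\]
Thus $\Psi(S_\alpha^2)$ has at least two zeros on the circle $\R/\pi\Z$.

Let $\alpha$ be a zero and put $T=S_\alpha^2$. By Proposition \ref{sign} and \eqref{inside}, $R_T$ has a strict constant sign on $\R$ and $R_T(x)\ll(1+x^2)^{-1}$. So $I_T$ is a minorant or a majorant of $G$, and $G-I_T$ has the same real zeros as $T$, counted with multiplicity. By Lemma \ref{opt}, $I_T$ is the unique extremal minorant or the unique extremal majorant.

Distinct zeros $\alpha$ and $\beta$ give distinct interpolants. Otherwise $S_\alpha/\Lambda$ and $S_\beta/\Lambda$ would have the same zeros. They have no common zeros, so both would be zero-free. Then $\C S_\alpha=\HH=\C S_\beta$, which is impossible because $A$ and $B$ are linearly independent.

Therefore at most one zero gives a minorant and at most one gives a majorant. So there are exactly two zeros, one of each kind.

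\subsection{Proof of part (iii)}
The function $M_\lambda$ is positive and integrable. So $M_\lambda=WW^*$, where $W\in\HH$ has no real zeros, and hence $E$ has none. Both $M_\lambda$ and $L_\lambda\le M_\lambda$ belong to $\DD$. By \eqref{outside}, $\ell_{\alpha_+}(M_\lambda)=\ell_{\alpha_-}(L_\lambda)=0$. Thus \eqref{quadf} gives the values $\Phi_G(\alpha_\pm)$ for the two integrals. It also gives $\Phi_G(\alpha)\le\int M_\lambda\dd\mu$ for every $\alpha$.

To obtain $\Phi_G(\alpha)\ge\int L_\lambda\dd\mu$, it remains to show that $\ell_\alpha(L_\lambda)\le0$ when $S=S_\alpha\in\HH$. By \eqref{inside}, $R=R_{S^2}$ tends to $0$ at $\pm\infty$. Hence $I=G-S^2R$ is integrable and $I\le M_\lambda+CS^2$. So $I\in\DD$, and $\ell_\alpha(I)=0$ by \eqref{outside}.

If $S$ has a zero $\xi$, put $V=S/(z-\xi)$. For each $\eta>0$ there is $C_\eta$ with
\[
L_\lambda\le G\le I+\eta S^2+C_\eta V^2 ,
\]
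and therefore $\ell_\alpha(L_\lambda)\le\eta$. If $S$ has no zeros, then $\DD=\R S^2$. In that case $I=0$ and $\ell_\alpha(L_\lambda)S^2=L_\lambda\le S^2R$, and we let $x\to\infty$.

\subsection{Proof of part (i)}
If $\kappa=0$, then $\HH=\{0\}$, since zeros at $i$ can be divided out. If $L\le G\le M$ both had finite error, (F2) would give $M-L\equiv0$. Then $G$ would have exponential type, which is false.

Now let $\kappa=\infty$. The argument is in the spirit of M.~Riesz's work on determinate moment problems. Let $\mathcal A$ be the set of $f:\R\to\C$ with the following property: for every $\eta>0$ there are $F,F_1\in\CC_\delta$ with $|f-F|\le F_1$ on $\R$ and $\int F_1\dd\mu<\eta$. This is a vector space. It contains $\CC_\delta$ and is closed under conjugation.

Given such $f$, $F$ and $F_1$, choose $W\in\HH$ with $W(i)=1$ and $|F(i)|\,\|W\|^2<\eta$. Then
\[
\Big|\frac{f(x)}{x-i}-\frac{F(x)-F(i)W(x)^2}{x-i}\Big|\le F_1(x)+|F(i)|\,W(x)W^*(x).
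\]
So $\mathcal A$ is closed under division by $x-i$, and hence also by $x+i$.

By (F2) there is $W\in\HH$ without zeros in $\U$ and with $|W^*|\le|W|$ there. For a suitable real $\theta$, the function $S=e^{i\theta}W+e^{-i\theta}W^*\in\HH$ has only real zeros. We have $S^2r\in\mathcal A$ for every $r$ in the algebra generated by $(x\pm i)^{-1}$. This algebra is dense in $C_0(\R)$ and $S^2\in L^1(\mu)$, so $S^2C_0(\R)\subset\mathcal A$. By Lemma \ref{interp}, $G=I_{S^2}+S^2R_{S^2}\in\mathcal A$. With $F$ and $F_1$ chosen for $f=G$, the functions $\frac12(F+F^*)\pm F_1$ are a majorant and a minorant with errors below $2\eta$. \qed

\section{Proof of Theorem \ref{Thm2}}

\subsection{Preliminaries}
For symmetric nodes our interpolants coincide with those of \cite{CL2}. This gives estimates that are uniform in $\lambda$.

\begin{lemma}\label{sym}
Let $(\mu,\delta)$ be regular and assume that $E$ has no real zeros. Let $S=S_\alpha$ be nonconstant and either even or odd. Then, for every $\lambda>0$, we have $\alpha=\alpha_-$ if $S$ is even and $\alpha=\alpha_+$ if $S$ is odd. The function $|R_{S^2}(x)|$ is even, nonincreasing in $|x|$, and $O(x^{-2})$ uniformly in $\lambda$. If $S$ is even, there are $r,b>0$ such that $S$ has no zeros in $[-r,r]$ and, uniformly in $\lambda$,
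\begin{equation}\label{large}
R_{S^2}(x)\ll e^{-b\lambda}x^{-2}\quad(|x|\ge r),\qquad I_{S^2}(x)\ll e^{-b\lambda}\big(1+S(x)^2\big)\quad(x\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ep=1$ if $S$ is even and $\ep=-1$ if $S$ is odd. The following is proved in \cite[Section 2]{CL2}, where our $k(t)$ is a multiple of $g_{0-}(-t)$. There is a bounded function $k\ge0$ on $(0,\infty)$, independent of $\lambda$, such that
\[
X(z)=G(z)-\ep S(z)^2\int_0^{\pi\lambda}k(t)\,e^{-z^2(\pi\lambda-t)}\dd t
\]
is $O_\lambda(1+|S(z)|^2)$ on $\C$. If $S$ is even, there is moreover $a>0$ with $k(t)\ll e^{-at}$ and $S(x)^{-2}=\int_0^\infty k(t)e^{x^2t}\dd t$ for $x^2<a$.

By Lemma \ref{opt}, $X$ is the extremal minorant if $\ep=1$ and the extremal majorant if $\ep=-1$. It agrees with $G$ at the zeros of $S$, and $S$ has at least one zero. By Theorem \ref{Thm1} (ii), $\alpha$ is $\alpha_-$ or $\alpha_+$ accordingly, and $X=I_{S^2}$. So the integral above equals $\ep R_{S^2}(z)$, which gives the claims about $|R_{S^2}|$.

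For even $S$ take $r^2=a/2$ and $b=\pi a/4$. For $|x|\ge r$, the bound $k(t)\ll e^{-at/4}$ gives both estimates in \eqref{large}. For $|x|\le r$ we have
\[
I_{S^2}(x)=S(x)^2\int_{\pi\lambda}^\infty k(t)\,e^{x^2(t-\pi\lambda)}\dd t\ll e^{-\pi a\lambda}S(x)^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lift}
Let $\mu$ be even and locally finite. Let $f$ be even, and let $X$ be an even extremal minorant or majorant of $f$ with finite error. Then $X(|\x|)$ is extremal for $f(|\x|)$ with respect to $\mu_N$, with the same error. If $X$ is the only extremal function on $\R$, then $X(|\x|)$ is the only one on $\R^N$.
\end{lemma}

\begin{proof}
The function $X(|\x|)$ extends to an entire function on $\C^N$ with the same exponential type as $X$ \cite[Lemma 18]{HV}. By \eqref{polar} it has the same error as $X$.

Let $\mathcal F$ be a competitor on $\R^N$. For almost every $\omega$, the function $z\mapsto\mathcal F(z\omega)$ is a competitor on $\R$, so its error is at least that of $X$. Integrating over $\omega$ proves extremality. If $\mathcal F$ is extremal, then so is almost every restriction. When $X$ is unique, this gives $\mathcal F(x\omega)=X(x)$ for almost every $\omega$, and by continuity for every $\omega$.
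\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}
Since $\mu$ is locally finite, real zeros can be divided out in $\HH$. So $E$ has no real zeros. Since $\mu$ is even, $W(z)\mapsto W(-z)$ is an isometry of $\HH$. By \cite[Theorem 47]{B} we can then choose $E$ with $E^*(z)=E(-z)$, that is, with $A$ even and $B$ odd.

The function $A$ is not constant. Otherwise $\HH=\C A$, although $e^{i\delta z/2}A$ would also lie in $\HH$. By Lemma \ref{sym} and Theorem \ref{Thm1}, the even functions $I_{A^2}$ and $I_{B^2}$ are the unique extremal minorant and majorant on $\R$. Lemma \ref{lift} completes the proof. \qed

\section{Proofs of Theorems \ref{Thm3} and \ref{Thm4}}

\subsection{Preliminaries}
The next lemma replaces the Paley--Wiener theorem for distributions, which is used at this point in \cite{CL2}.

\begin{lemma}\label{integrate}
Let $F_\lambda\in\CC_\delta$ depend measurably on $\lambda$. Suppose that $v(x)=\int|F_\lambda(x)|\dd\sigma(\lambda)$ satisfies \eqref{cart}. Then $\int F_\lambda\dd\sigma$ converges absolutely on $\C$ and belongs to $\CC_\delta$.
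\end{lemma}

\begin{proof}
For $z\in\U$ put $\Omega(z)=\Omega(\bar z)=\exp\big(\delta y+\int\log(1+v)\dd\omega_z\big)$. By (F1) and Jensen's inequality,
\[
|F_\lambda(z)|\le\Omega(z)\int_\R\frac{|F_\lambda|}{1+v}\dd\omega_z ,
\]
and the same holds for $F_\lambda^*$. Hence $\int|F_\lambda(z)|\dd\sigma\le\Omega(z)$ for nonreal $z$.

For any $z\in\C$, let $m_z$ be normalized area measure on the unit disc centered at $z$. Subharmonicity and Jensen's inequality give
\[
|F_\lambda(z)|\le\exp\Big(\int\log\Omega\dd m_z\Big)\int\frac{|F_\lambda|}{\Omega}\dd m_z .
\]
Since $\log\Omega$ is locally integrable on $\C$, it follows that $\int|F_\lambda|\dd\sigma$ is locally bounded. So $\int F_\lambda\dd\sigma$ is entire. It is dominated by $\Omega$ off $\R$, so it lies in $\CC_\delta$ by (F1).
\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}
By Lemma \ref{lift} it is enough to work on $\R$. For the minorant problem put $(S,\ep,X_\lambda)=(A,1,L_\lambda)$, and for the majorant problem put $(S,\ep,X_\lambda)=(B,-1,M_\lambda)$. Let $\ell$ and $p$ be the functional and the constant that Lemma \ref{quad} attaches to $S$.

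\smallskip
\noindent\emph{Existence.} By (F2), $M_\lambda-L_\lambda=W_\lambda W_\lambda^*$ with $\|W_\lambda\|^2=U^-(G_\lambda)+U^+(G_\lambda)$. Therefore
\begin{equation}\label{gap}
|G_\lambda(x)-X_\lambda(x)|\le M_\lambda(x)-L_\lambda(x)\le K(x,x)\big\{U^-(G_\lambda)+U^+(G_\lambda)\big\}.
\end{equation}
By (F3), the real entire function $B'A-A'B$ has bounded type in $\U$. It equals $\pi K(x,x)$ on $\R$, so $K(x,x)$ satisfies \eqref{cart}. Define
\[
X=P+\int_{(0,1)}(X_\lambda-P_\lambda)\dd\sigma+\int_{[1,\infty)}X_\lambda\dd\sigma .
\]
Lemma \ref{integrate} applies to the first integral by \eqref{small}, \eqref{gap} and our assumption on $P_\lambda$. For the minorant it applies to the second integral by \eqref{large}. For the majorant it applies because Lemma \ref{sym} gives $0\le M_\lambda-G_\lambda\ll B^2/x^2$, uniformly in $\lambda$. This bound also shows that $U^+(G_\lambda)$ is bounded, since $B(z)/z\in\HH$.

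Thus $X\in\CC_\delta$ is real and even, and
\[
D:=\ep(g-X)=\int_0^\infty|G_\lambda-X_\lambda|\dd\sigma(\lambda)\ge0 .
\]
By Tonelli's theorem, $X$ has the error stated in (i), and this error is finite. The function $D$ vanishes at the zeros of $S$.

\smallskip
\noindent\emph{Optimality.} Let $X_1$ be a competitor with finite error, and put $F=\ep(X-X_1)$. Then $F\in\CC_\delta\cap L^1(\mu)$ and $F\ge-D$. We must show that $\int F\dd\mu\ge0$. For $0<\eta<1$ let
\[
N_\eta=\int_{(0,\eta)}(M_\lambda-L_\lambda)\dd\sigma(\lambda).
\]
By \eqref{small}, \eqref{gap} and Lemma \ref{integrate}, $N_\eta$ is a nonnegative element of $\DD$, and $\int N_\eta\dd\mu\to0$ as $\eta\to0$. Lemma \ref{sym} gives
\begin{equation}\label{Dbound}
D(x)\le N_\eta(x)+C_\eta S(x)^2/x^2 .
\end{equation}
This holds for all $x$ if $S=B$, and for $|x|\ge r$ if $S=A$.

Let $V=S/(z-\xi_0)$, where $\xi_0=0$ if $S=B$, and $\xi_0$ is any zero of $A$ if $S=A$. Since $A$ has no zeros in $[-r,r]$, in both cases $F+N_\eta+CV^2\ge0$ on $\R$ for $C$ large. Hence $F\in\DD$, and Lemma \ref{quad} gives
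\[
\ell(F)\ge-\ell(N_\eta)\ge-p^{-1}\int_\R N_\eta\dd\mu .
\]
Letting $\eta\to0$, we get $\ell(F)\ge0$. Also $F\ge0$ at the zeros of $S$. So \eqref{quadf} yields $\int F\dd\mu\ge0$.

\smallskip
\noindent\emph{Uniqueness.} Suppose that $\int F\dd\mu=0$. Then $\ell(F)=0$, and $F$ vanishes at every zero of $S$. By \eqref{Dbound} and the monotonicity in Lemma \ref{sym}, $D\ll S^2$ near each zero $\xi\ne0$. Since $F\ge-D$, this forces $F'(\xi)=0$.

So $Q=F/S^2-c/z$ is real entire for a suitable constant $c$, with $c=0$ if $S=A$. It has bounded type in $\U$ and tends to $0$ along the imaginary axis. By (F1) it has exponential type zero. A function of type zero that is bounded on a line is constant, so $Q\equiv0$. For the minorant this means $F\equiv0$. For the majorant it means $F=cB^2/z$, and then $c=0$ if $B^2/x\notin L^1(\mu)$. \qed

\subsection{Proof of Theorem \ref{Thm4}}
By Theorem \ref{Thm1} (iii), $E$ has no real zeros. Let $\beta$ be the parameter for which $S=S_\beta$ vanishes at $0$. Then $S$ is a multiple of $zK(0,z)$.

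Suppose that $S$ is odd. By Lemma \ref{sym}, $\alpha_+=\beta$ for every $\lambda$. So $M_\lambda+cM_{\lambda'}$ is a majorant of $g$ with integral $\Phi_g(\beta)$. By \eqref{quadf}, every majorant of $g$ has integral at least $\sup_\alpha\Phi_g(\alpha)$. This proves \eqref{mix}.

From now on suppose that $S$ is not odd. We use the fact that a real entire function without zeros and of bounded type in $\U$ is constant, which follows from (F1). In particular $S$ has a zero other than $0$.

\smallskip
\noindent\emph{Step 1. There is $\lambda$ with $\alpha_+\ne\beta$.} Otherwise $\Psi(S^2)=0$ for every $\lambda$. Differentiating in $\lambda$ gives $\int_{\Gamma_{1/2}}w^nG(w)S(w)^{-2}\dd w=0$ for all even $n\ge0$. Put $\widetilde S(w)=S(-w)$. The substitution $w\mapsto-w$ gives
\[
\int_{\Gamma_{1/2}}\frac{w^nG(w)}{\widetilde S(w)^2}\dd w=(-1)^{n+1}\int_{\Gamma_{1/2}}\frac{w^nG(w)}{S(w)^2}\dd w .
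\]
So all moments of $f=G\,(S^{-2}-\widetilde S^{-2})$ on $\Gamma_{1/2}$ vanish. By Gaussian decay, $\int_{\Gamma_{1/2}}e^{-itw}f(w)\dd w=0$ for all real $t$.

Multiply by $e^{itz}$, where $\im z>1$, and integrate over $t>0$. This shows that the Cauchy integral of $f$ vanishes at $z$. By \eqref{outside}, $I_{S^2}/S^2=I_{\widetilde S^2}/\widetilde S^2$. Hence $f=R_{S^2}-R_{\widetilde S^2}$ is entire, so $S$ and $\widetilde S$ have the same zeros. Then $\widetilde S/S$ is constant, and its value at $0$ is $-1$. This is a contradiction.

\smallskip
\noindent\emph{Step 2. A lower bound for the majorants.} Fix such a $\lambda$ and put $m=\int M_\lambda\dd\mu=\max_\alpha\Phi_G(\alpha)$. By Theorem \ref{Thm1} (ii), $M_\lambda>G$ at every zero of $S$. By \eqref{quadf},
\[
c:=K(0,0)\,\big\{m-\Phi_G(\beta)\big\}>M_\lambda(0)-1>0 .
\]
The first inequality is strict because $S$ has a second zero.

Let $m'$ be the infimum of $\int M\dd\mu$ over the majorants $M$ of $G$ with $M(0)\ge1+c$. This infimum is attained: write $M=WW^*$ and take a weak limit in $\HH$. The minimizer is not $M_\lambda$, so the uniqueness in Theorem \ref{Thm1} gives $m'>m$. For every $\lambda'>0$, each majorant of $g=G+cG_{\lambda'}$ has integral at least $m'$.

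\smallskip
\noindent\emph{Step 3. An upper bound for the quadratures.} We first check that $\Phi_{G_s}$ is continuous for every $s>0$. The zeros of $S_\alpha$ are the solutions of $\varphi(x)\equiv\alpha+\pi/2\pmod\pi$, where the phase $\varphi=-\arg E$ is continuous and strictly increasing. So $\Phi_f$ is continuous when $f$ is continuous with compact support. The zeros with $|\xi|>n$ contribute at most $e^{-\pi sn^2/2}\int M_{s/2}\dd\mu$ to $\Phi_{G_s}(\alpha)$, uniformly in $\alpha$. Continuity follows.

As $\lambda'\to\infty$, the continuous functions $\Phi_g$ decrease pointwise. The limit is $\Phi_G(\alpha)\le m$ for $\alpha\ne\beta$, and it is $\Phi_G(\beta)+c/K(0,0)=m$ for $\alpha=\beta$. So the open sets $\{\alpha;\ \Phi_g(\alpha)<m'\}$ increase and cover $\R/\pi\Z$. By compactness, $\max_\alpha\Phi_g(\alpha)<m'$ for large $\lambda'$, and then \eqref{mix} fails. \qed

\section{Applications}\label{App}

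\subsection{Power weights}
Let $\nu>-1$, ${\rm d}\mu=|x|^{2\nu+1}{\rm d}x$ and $\delta=2$. By \cite[Section 5]{HV} this pair is regular. Up to a constant factor, which does not affect the interpolants,
\[
A(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z),\qquad B(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_{\nu+1}(z).
\]
It is shown in \cite{CL2} that $U^\pm(G_\lambda)=O(\lambda^k)$ as $\lambda\to0$, for every $k$. Formula \eqref{defs} gives the exact asymptotics.

\begin{proposition}\label{asym}
As $\lambda\to0$ we have $U^\pm(G_\lambda)\sim2\,(\pi\lambda)^{-2\nu-1}\lambda^{-1/2}e^{-1/(\pi\lambda)}$.
\end{proposition}

\begin{proof}
Let $(S,\ep)$ be $(A,1)$ or $(B,-1)$, and put $c_\nu=\pi2^{-2\nu-1}\Gamma(\nu+1)^{-2}$. The asymptotic expansions of the Bessel functions \cite[\S7.21]{W} give, for a constant $\theta$,
\begin{align}
S(x)^2|x|^{2\nu+1}&=c_\nu^{-1}\cos^2(|x|-\theta)+o(1)&&(x\to\pm\infty),\label{B1}\\
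S(w)^{-2}&=4\ep c_\nu(-iw)^{2\nu+1}e^{2iw}\big(1+o(1)\big)&&(\im w\to+\infty).\label{B2}
\end{align}
The second relation is uniform in ${\rm Re}\,w$. Since $G/S^2$ is even,
\[
R_{S^2}(x)=\frac i\pi\int_{\R+ih}\frac{G(w)}{S(w)^2}\,\frac{w}{w^2-x^2}\dd w .
\]
Take $h=1/(\pi\lambda)$ and $w=u+ih$, so that $G(w)e^{2iw}=e^{-h}e^{-\pi\lambda u^2}$. We have
\[
(-iw)^{2\nu+1}\frac{iw}{w^2-x^2}=\frac{h^{2\nu+2}}{h^2+x^2}\,\rho,\qquad\text{where}\quad
\rho=\Big(\frac{w}{ih}\Big)^{2\nu+2}\frac{(ih-x)(ih+x)}{(w-x)(w+x)} .
\]
Here $|\rho|\le(1+|u|/h)^{2\nu+4}$, and $\rho\to1$ as $u/h\to0$, uniformly in $x$. Substitute $u=\lambda^{-1/2}v$ and use \eqref{B2} and dominated convergence. Uniformly in $x$, we obtain
\[
\ep R_{S^2}(x)=\big(1+o(1)\big)\,4c_\nu\,h^{2\nu+1}e^{-h}\lambda^{-1/2}\,\frac{h}{\pi(h^2+x^2)} .
\]
By \eqref{B1}, the integral of $S(x)^2|x|^{2\nu+1}$ against this Poisson kernel tends to $1/(2c_\nu)$. The result follows.
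\end{proof}

By dilation, the error for type $\delta$ and parameter $\lambda$ is $(2/\delta)^{2\nu+2}$ times the error for type $2$ and parameter $4\lambda/\delta^2$. This proves the claims made about \eqref{sharp}. Every $\sigma$ allowed in Theorem \ref{Thm3} has subordinated functions, since by \eqref{gap} we may take $P_\lambda=L_\lambda$. Also, \eqref{B1} shows that $B^2/x\notin L^1(\mu)$.

Let us check that Theorem \ref{Thm3} contains \cite[Theorem 3]{CL2}. There one assumes $\int_{(0,1)}\lambda^k\dd\sigma<\infty$, together with $\int_{[1,\infty)}\lambda^{-\nu-1}\dd\sigma<\infty$ for minorants or $\sigma([1,\infty))<\infty$ for majorants. Since $U^-(G_\lambda)\le\int G_\lambda\dd\mu\ll\lambda^{-\nu-1}$, our hypotheses on $\sigma$ hold.

The radial function in that theorem is specified in dimension $\lceil2\nu+2\rceil$, by requiring that its Fourier transform equal $\int\widehat{G_\lambda}\dd\sigma$ away from the origin. The radial extension of \eqref{defg} has this property if $P=0$ and $P_\lambda(x)=\sum_{j<k}(-\pi\lambda x^2)^j/j!$. The two functions therefore differ by an even polynomial in $|\x|$, which we absorb into $P$.

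\subsection{Best approximation in the mean}
Let $E$ be a Hermite--Biehler function of bounded type without real zeros, and let ${\rm d}\mu=|E|^{-2}{\rm d}x$. Put $T_\alpha=S_\alpha S_{\alpha+\pi/2}$. Littmann and Spanier \cite[Theorem 1]{LS} proved that
\begin{equation}\label{signature}
\int_\R F\,{\rm sgn}(T_\alpha)\dd\mu=0
\end{equation}
for every $\alpha$ and every entire $F\in L^1(\mu)$ of exponential type at most $2\tau(E)$. They used this to find a best $L^1(\mu)$-approximation to the Gaussian when $\mu$ is even. Proposition \ref{sign} removes that assumption.

\begin{corollary}
There is $\alpha$ with $\Psi(T_\alpha)=0$. For any such $\alpha$, the function $I_{T_\alpha}$ minimizes $\int_\R|G-F|\dd\mu$ among all entire functions $F$ of exponential type at most $2\tau(E)$.
\end{corollary}

\begin{proof}
The function $\alpha\mapsto\Psi(T_\alpha)$ is continuous by \eqref{unif}. Since $T_{\alpha+\pi/2}=-T_\alpha$, it has a zero. Let $\alpha$ be a zero and put $I=I_{T_\alpha}$. By \eqref{inside} and Proposition \ref{sign}, $G-I\in L^1(\mu)$ and ${\rm sgn}(G-I)=\pm\,{\rm sgn}(T_\alpha)$, with a fixed sign. If $F$ has finite error, then \eqref{signature} applied to $F-I$ gives
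\[
\int_\R|G-F|\dd\mu\ge\Big|\int_\R(G-F)\,{\rm sgn}(T_\alpha)\dd\mu\Big|=\int_\R|G-I|\dd\mu. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{CCLM} E. Carneiro, V. Chandee, F. Littmann and M. B. Milinovich, Hilbert spaces and the pair correlation of zeros of the Riemann zeta-function, J. Reine Angew. Math. 725 (2017); arXiv:1406.5462.

\bibitem{CG} E. Carneiro and F. Gon\c{c}alves, Extremal problems in de Branges spaces: the case of truncated and odd functions, Math. Z. 280 (2015); arXiv:1412.1050.

\bibitem{CL1} E. Carneiro and F. Littmann, Extremal functions in de Branges and Euclidean spaces, Adv. Math. 260 (2014); arXiv:1406.5456.

\bibitem{CL2} E. Carneiro and F. Littmann, Extremal functions in de Branges and Euclidean spaces II, Amer. J. Math. 139 (2017); arXiv:1508.02436.

\bibitem{CLV} E. Carneiro, F. Littmann and J. D. Vaaler, Gaussian subordination for the Beurling--Selberg extremal problem, Trans. Amer. Math. Soc. 365 (2013); arXiv:1008.4969.

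\bibitem{Gon} F. Gon\c{c}alves, Interpolation formulas with derivatives in de Branges spaces, Trans. Amer. Math. Soc. 369 (2017); arXiv:1503.05178.

\bibitem{GL} F. Gon\c{c}alves and F. Littmann, Interpolation formulas with derivatives in de Branges spaces II, J. Math. Anal. Appl. 458 (2018); arXiv:1510.08383.

\bibitem{GV} S. W. Graham and J. D. Vaaler, A class of extremal functions for the Fourier transform, Trans. Amer. Math. Soc. 265 (1981).

\bibitem{HV} J. Holt and J. D. Vaaler, The Beurling--Selberg extremal functions for a ball in Euclidean space, Duke Math. J. 83 (1996).

\bibitem{Le} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised edition, Amer. Math. Soc., 1980.

\bibitem{LM} N. Levinson and H. P. McKean, Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise, Acta Math. 112 (1964).

\bibitem{LS} F. Littmann and M. Spanier, Extremal signatures, Constr. Approx. 47 (2018); arXiv:1609.03987.

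\bibitem{P} L. D. Pitt, A general approach to approximation problems of the Bernstein type, Adv. Math. 49 (1983).

\bibitem{V} J. D. Vaaler, Some extremal functions in Fourier analysis, Bull. Amer. Math. Soc. 12 (1985).

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
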